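\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\sA{\mathsf A}
\def\sB{\mathsf B}
\def\eps{\varepsilon}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\law{\overset{\mathcal L}{\longrightarrow}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Kernel entropy estimation for linear processes:\\[4pt]
the exact range of the central limit theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

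\begin{abstract}
\noindent Let $f$ be the marginal density of an infinite order linear process
$X_t=\sum_{i\ge0}a_i\eps_{t-i}$ whose innovations have a polynomially decaying
characteristic function. We give a necessary and sufficient condition for the
kernel estimator of $\int_\R f^2(x)\,dx$ to be $\sqrt n$-consistent and
asymptotically normal. Nothing is assumed about the moments of the innovations
or the shape of the coefficients. The condition holds for all short memory
processes and for many long memory ones. If $a_i\sim c_0i^{-\beta}$, it says that
$\beta>3/4$ and $\E|\eps_1|^{2/\beta}<\infty$. If $\E\eps_1^4<\infty$, it says that
the autocovariances are square summable. We also sharpen the known bounds for
the bias and for the error of the linear approximation.

\vskip.2cm\noindent{\bf Keywords}: linear process, kernel entropy estimation,
quadratic functional, long memory, H\'ajek projection
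\end{abstract}

\section{Introduction}

The quadratic R\'enyi entropy of a density $f$ is $-\ln Q$, where
$Q=\int_\R f^2(x)\,dx$. A standard estimator of $Q$ is
\[
T_n=\frac{2}{n(n-1)h_n}\sum_{1\le s<t\le n}K\Big(\frac{X_s-X_t}{h_n}\Big).
\]
Kernel estimation of $Q$ is well understood for independent data [Hall and Marron
(1987); Bickel and Ritov (1988); Gin\'e and Nickl (2008)] and for $m$-dependent
data [K\"allberg, Leonenko and Seleznjev (2014)]. Here the observations come from
a linear process
\begin{equation}\label{lp}
X_t=\sum_{i=0}^\infty a_i\eps_{t-i},
\end{equation}
where the $\eps_k$ are independent copies of a nondegenerate real random variable
$\eps$ with characteristic function $\phi_\eps$, and the series converges in
distribution, hence almost surely.

Sang, Sang and Xu (2018, Theorem 2.1) proved that $\sqrt n(T_n-\E T_n)$ is
asymptotically normal if $f$ is bounded, $nh_n\to\infty$ and, for $p=2$ and some
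$\gamma\in(0,1]$,
\begin{equation}\label{old}
\sum_i|a_i|^\gamma<\infty,\qquad
\int_\R|\lambda|^{2\gamma}|\phi_\eps(\lambda)|^2d\lambda<\infty,\qquad
\E|e^{\iota\lambda\eps}-\phi_\eps(\lambda)|^{2p}\le C|\lambda|^{2p\gamma}.
\end{equation}
They also treated $p=1$ for larger bandwidths. Xiong and Xu (2024) reached $p=1$
with $nh_n\to\infty$, under a small additional assumption. Both papers need
$\gamma>1/4$, at least, to replace $\E T_n$ by $Q$, and both are confined to short
memory. Liu and Xu (2022) considered $T_n$ for long memory processes with
innovations attracted to a stable law.

The leading term of $T_n$ is a partial sum of $f(X_t)$. Since $\E f'(X_0)=0$ and
$\E f''(X_0)<0$, the function $f$ has power rank two. The results of Breuer and
Major (1983) and Ho and Hsing (1997) therefore suggest that the $\sqrt n$ rate can
survive some long memory. On the other hand, Surgailis (2004) found that partial
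sums of rank two can have stable limits even when $\E\eps^2<\infty$. For heavy
tails see Liu, Xiong and Xu (2023) and Xiong, Xu and Yu (2025). These long memory
results assume either Gaussianity or regular variation.

We determine exactly when $\sqrt n(T_n-Q)$ is asymptotically normal, with no such
structure. When our condition fails, no subsequence of $\sqrt n(T_n-Q)$ is even
tight. We use the Fourier method of Sang, Sang and Xu (2018), a splitting into a
martingale part and a smooth part in the spirit of Wu and Mielniczuk (2002), and
projection on single innovations as in Surgailis (2004) and Liu, Xiong and Xu
(2023). The two main new ingredients are a covariance estimate which retains the
cancellations among the coefficients (Lemma \ref{cov}), and a lower bound
obtained by conditioning on the absence of very influential innovations (Lemma
\ref{converse}).

The letters $c,C$ stand for positive constants which may vary and do not depend on
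$n$, on the bandwidth or on a frequency variable. We write $\iota=\sqrt{-1}$,
$\|\cdot\|_p=(\E|\cdot|^p)^{1/p}$, $\jb u=2+|u|$,
$\widehat g(u)=\int e^{\iota ux}g(x)\,dx$ and
$\phi(u)=\E e^{\iota uX_0}$. The relation $x\asymp y$ means $cy\le x\le Cy$.

Section \ref{main} states the results, Section \ref{examples} works out the
condition in examples, and Section \ref{proofs} contains the proofs.

\section{Main results}\label{main}

The kernel $K$ is bounded and symmetric, $\int K=1$ and
$\int u^2|K(u)|\,du<\infty$. The bandwidth $h=h_n>0$ tends to zero. Our standing
assumption is:
\begin{itemize}
\item[(A)] infinitely many $a_i$ are nonzero, and
$|\phi_\eps(\lambda)|\le C\jb\lambda^{-\delta}$ for some $\delta>0$.
\end{itemize}
Under (A), $\phi$ decays faster than every power, so $f$ exists and is smooth. Put
\[
\tau(x)=\max\{-1,\min\{x,1\}\},\qquad \tau_i=\tau(a_i\eps),
\]
and, for $k\ge0$,
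\[
q_k=\sum_{i\ge0}\E[\tau_i^2\tau_{i+k}^2],\qquad
r_k=\sum_{i\ge0}\Cov(\tau_i,\tau_{i+k}),\qquad
\Lambda_n=\sum_{k=0}^{n-1}(q_k+r_k^2).
\]
We always have $\sum_i\E\tau_i^2<\infty$ (Lemma \ref{assump}), so $q_k$ and $r_k$
are finite and tend to zero.

\begin{definition}
The process \eqref{lp} has \emph{square summable memory} if
$\sup_n\Lambda_n<\infty$, or equivalently if
\begin{equation}\label{C}
\E\Big(\sum_{i=0}^\infty\min\{a_i^2\eps^2,1\}\Big)^2<\infty
\qquad\text{and}\qquad\sum_{k=0}^\infty r_k^2<\infty.\tag{C}
\end{equation}
\end{definition}

Let
\[
S_n=\sum_{t=1}^n\big(f(X_t)-Q\big),\qquad R_n=T_n-\E T_n-\frac2nS_n .
\]

\begin{theorem}\label{thm1}
Assume {\rm(A)}, $nh_n\to\infty$ and $nh_n^4\to0$. The following are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{C} holds.
\item[(ii)] The limit $\sigma^2=\lim n^{-1}\Var(S_n)$ exists in $(0,\infty)$, and
$\sqrt n\,(T_n-Q)\law N(0,4\sigma^2)$.
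\item[(iii)] Some subsequence of $\sqrt n\,(T_n-Q)$ is tight.
\item[(iv)] $\liminf n^{-1}\Var(S_n)<\infty$.
\end{itemize}
\end{theorem}

The next two theorems hold for every bandwidth sequence tending to zero.

\begin{theorem}\label{thm2}
Assume {\rm(A)}. Then
\begin{equation}\label{mse}
\E(T_n-Q)^2\le C\Big(\frac{\Lambda_n}{n}+\frac1{n^2h_n}+h_n^4\Big).
\end{equation}
If \eqref{C} holds, then $|\E T_n-Q|\le Ch_n^2+o(n^{-1/2})$ and
\begin{equation}\label{exact}
\E R_n^2=\frac{2Q\int K^2+o(1)}{n^2h_n}+o\Big(\frac1n\Big).
\end{equation}
If moreover $nh_n\to\infty$, then $\sqrt n\,(T_n-\E T_n)\law N(0,4\sigma^2)$.
\end{theorem}

\begin{theorem}\label{thm3}
Assume {\rm(A)}. Let $p\in\{1,2\}$, and suppose that
\begin{equation}\label{short}
\sum_{i=0}^\infty\big\|e^{\iota\lambda a_i\eps}-\phi_\eps(\lambda a_i)\big\|_{2p}<\infty
\quad\text{for all $\lambda$ in a neighborhood of }0 .
\end{equation}
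Then \eqref{C} holds, and
\[
|\E T_n-Q|\le C\Big(\frac1n+h_n^2\Big),\qquad
\|R_n\|_p\le C\Big(\frac1{n\sqrt{h_n}}+\frac{h_n^2}{\sqrt n}\Big).
\]
\end{theorem}

\begin{remark}
For processes of infinite order, \eqref{old} implies (A) by Lemma \ref{assump},
and it clearly implies \eqref{short}. For $p=1$, \eqref{short} is the definition of
short memory in Sang, Sang and Xu (2018). Their Theorem 2.1 and Theorem 1.1 of
Xiong and Xu (2024) bound the bias by $C(n^{-1}+h^{2\gamma})$ and give, respectively,
\[
\E R_n^2\le C\Big(\frac1{n^2h}
+\frac1{n^2}\sum_{\ell=0}^n\sum_{i\ge\ell}|a_i|^\gamma+\frac{h^{2\gamma}}n\Big),
\qquad
\E|R_n|\le C\Big(\frac1{n\sqrt h}+\frac1{n^{3/2}h}+\frac{h^\gamma}{\sqrt n}\Big).
\]
Theorem \ref{thm3} removes the middle term from each bound and improves the last
one. Theorem \ref{thm1} shows that there is no threshold at $\gamma=1/4$. By
\eqref{exact}, the term $1/(n^2h)$ cannot be improved, and under \eqref{C} we have
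$n\E R_n^2\to0$ if and only if $nh_n\to\infty$.
\end{remark}

\begin{remark}
The bandwidths in Theorem \ref{thm1} do not depend on the process. For instance,
$h_n=n^{-1/2}$ works whenever (A) and \eqref{C} hold, so no adaptive selection is
needed to attain the $\sqrt n$ rate.
\end{remark}

\begin{remark}
The decay condition in (A) is the one used by Liu, Xiong and Xu (2023). It does
not require $\eps$ to have a density. It cannot simply be deleted: if $a_i=2^{-i}$
and $\eps$ is a random sign, then \eqref{C} holds, but $f$ is uniform and $S_n=0$.
We do not treat processes with finitely many nonzero coefficients. These are
$m$-dependent and are covered by the papers cited in the Introduction.
\end{remark}

The delta method, applied in both directions, gives the result for the entropy.

\begin{corollary}
In the setting of Theorem \ref{thm1}, let $K\ge0$. Then
$\sqrt n\,[-\ln(n^{-1}+T_n)+\ln Q]$ is tight if and only if \eqref{C} holds. In that
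case it converges in distribution to $N(0,4\sigma^2/Q^2)$.
\end{corollary}

\section{Examples}\label{examples}

In each example the process is assumed to be well defined and to satisfy (A).

\begin{example}[Coefficients with power decay]\label{ex1}
Let $a_i\sim c_0i^{-\beta}$ with $c_0\ne0$ and $\beta>1/2$. Then
\[
\eqref{C}\iff\beta>3/4\ \text{ and }\ \E|\eps|^{2/\beta}<\infty .
\]
Indeed, $\sum_i\tau^2(a_ix)\asymp|x|^{1/\beta}$ for $|x|\ge1$, so the first half of
\eqref{C} is the moment condition. Suppose it holds. If $\beta\ge1$, then
$\E\tau_i^2\le\E|a_i\eps|^{2/\beta}=O(i^{-2})$, and $r_k=O(k^{-1}\ln k)$. If
$\beta<1$, then $\E\eps^2<\infty$, so $|\Cov(\tau_i,\tau_j)|\le C|a_ia_j|$ and
$\Cov(\tau_i,\tau_j)\sim a_ia_j\Var\eps$ as $i,j\to\infty$. Hence
$r_k\asymp k^{1-2\beta}$ for large $k$, which is square summable exactly when
$\beta>3/4$.
\end{example}

\begin{example}[Symmetric $\alpha$-stable innovations]
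For $0<\alpha<2$ and the coefficients of Example \ref{ex1}, $\sqrt n(T_n-Q)$ is
asymptotically normal if and only if $\alpha\beta>2$. Sufficiency was obtained for
$\alpha>1$ by Sang, Sang and Xu (2018), and follows for $\alpha>1/2$ from Xiong and
Xu (2024).
\end{example}

\begin{example}[Innovations with finite fourth moment]
Let $\E\eps^4<\infty$, with arbitrary coefficients. The first half of \eqref{C}
holds because $\sum_i\tau_i^2\le\eps^2\sum_ia_i^2$. Since $|x-\tau(x)|\le x^2$,
\[
|r_k-\Cov(X_0,X_k)|\le C\sum_i|a_ia_{i+k}|(|a_i|+|a_{i+k}|)
\le C\Big(\sum_ia_i^2a_{i+k}^2\Big)^{1/2},
\]
and the right side is square summable in $k$. Thus \eqref{C} is equivalent to
$\sum_k\Cov(X_0,X_k)^2<\infty$. For FARIMA$(0,d,0)$ processes this means $d<1/4$,
whereas \eqref{old} excludes every $d>0$.
\end{example}

\section{Proofs}\label{proofs}

We start with five lemmas. The elementary facts about the assumptions are
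collected in Lemma \ref{assump} at the end, whose proof is independent of the rest.

Set $a_i=0$ for $i<0$, $\F_t=\sigma(\eps_k:k\le t)$, and
\[
w_i=\E\tau_i^2,\quad w=\sum_iw_i,\quad \tau_{t,k}=\tau(a_{t-k}\eps_k),\quad
W_k=\sum_{t=1}^n\tau_{t,k}^2,\quad X_t^{(m)}=\sum_{i<m}a_i\eps_{t-i}.
\]
Time indices $s,t$ in sums run over $\{1,\dots,n\}$. For a square integrable
function $V$ of the innovations, define the H\'ajek projection and its remainder by
\[
\cH V=\sum_k\big(\E[V|\eps_k]-\E V\big),\qquad \cR V=V-\E V-\cH V .
\]
These are mutually orthogonal projections. For a continuous integrable $g$ let
$\|g\|_*=\int\jb u^4|\widehat g(u)|\,du$. This norm dominates the suprema of $g$ and
of its first four derivatives.

We use three elementary facts. First,
\begin{equation}\label{taylor}
|e^{\iota ux}-1|\le\jb u|\tau(x)|,\qquad
|e^{\iota ux}-1-\iota u\tau(x)|\le\jb u^2\tau^2(x).
\end{equation}
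Second, $|\tau(bx)|$ is nondecreasing in $|x|$. So for any random variable $\xi$,
Chebyshev's association inequality gives
\begin{equation}\label{cheb}
\E|\tau(b\xi)|^j\;\E|\tau(b'\xi)|^l\le\E\big[|\tau(b\xi)|^j|\tau(b'\xi)|^l\big],
\qquad j,l\in\{1,2\}.
\end{equation}
Third, for independent centered Euclidean random vectors, expansion gives
\begin{equation}\label{four}
\E\Big|\sum_k\zeta_k\Big|^4\le3\Big(\sum_k\E|\zeta_k|^2\Big)^2+\sum_k\E|\zeta_k|^4 .
\end{equation}

\begin{lemma}\label{prod}
Let $(z_k)$ and $(\beta_k)$ be finite complex sequences with $|\beta_k|\le1$. Put
$z=\sum z_k$, $\nu^2=\sum|z_k|^2$ and $D^2=\sum|1-\beta_k|^2$. Then
\[
\Big|\sum_{k\ne l}z_kz_l\prod_{j\ne k,l}\beta_j-z^2\prod_j\beta_j\Big|
\le2D\nu|z|+(5+D^2)\nu^2 .
\]
\end{lemma}

\begin{proof}
Let $\Pi=\prod_j\beta_j$, and indicate omitted factors by subscripts. Then
\[
\Pi_{kl}=\Pi+(1-\beta_k)\Pi_k+(1-\beta_l)\Pi_l+(1-\beta_k)(1-\beta_l)\Pi_{kl}.
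\]
Multiply by $z_kz_l$ and sum over $k\ne l$. The first term gives
$\Pi(z^2-\sum z_k^2)$. The next two give $2\sum_kz_k(1-\beta_k)\Pi_k(z-z_k)$, of
modulus at most $2D\nu|z|+4\nu^2$. The last contributes at most $D^2\nu^2$.
\end{proof}

In the next lemma the innovations need not have the same law.

\begin{lemma}\label{cov}
Let $Y=\sum b_k\eps_k$ and $Y'=\sum b'_k\eps_k$ converge almost surely, with
independent $\eps_k$. Put $\theta_k=\tau(b_k\eps_k)$, $\theta'_k=\tau(b'_k\eps_k)$,
\[
q=\sum_k\E[\theta_k^2\theta_k'^2],\quad r=\sum_k\Cov(\theta_k,\theta_k'),\quad
\Xi=\sum_{k\ne l}(\theta'_k-\E\theta'_k)(\theta'_l-\E\theta'_l).
\]
With $C$ depending only on a finite upper bound for
$\sum\E(\theta_k^2+\theta_k'^2)$,
\begin{align}
\big|\E[\cH e^{\iota uY}\,\overline{\cH e^{\iota uY'}}]\big|
 &\le C\jb u^4(|r|+\sqrt q),\label{c1}\\
\big|\E[\cR e^{\iota uY}\,\overline{\cR e^{\iota vY'}}]\big|
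 &\le C\jb u^4\jb v^4(r^2+q),\label{c2}\\
\big|\E[\cR g(Y)\,\cR g(Y')]\big|&\le C\|g\|_*^2(r^2+q),\label{c3}\\
\big|\E[g(Y)\Xi]-r^2\E g''(Y)\big|&\le C\|g\|_*(|r|\sqrt q+q).\label{c4}
\end{align}
Moreover, $G(x)=\E g(Y+x)$ and $g_k(x)=\E g(Y-b_k\eps_k+x)$ satisfy
\begin{equation}\label{c5}
|g_k(x)-g_k(0)-G(x)+G(0)|\le C\|g\|_*|\tau(x)|\,\E|\theta_k| .
\end{equation}
\end{lemma}

\begin{proof}
Since $G(x)=\E g_k(x+b_k\eps_k)$, the function $g_k-G$ and its derivative are
bounded by $C\|g\|_*\E|\theta_k|$. This gives \eqref{c5}. By passage to the limit
in $L^2$, it suffices to prove the other bounds for finite sums.

Let $\alpha_k=\E e^{\iota ub_k\eps_k}\,\E e^{-\iota vb'_k\eps_k}$ and
$z_k=\E e^{\iota(ub_k-vb'_k)\eps_k}-\alpha_k$. For $x\in[0,1]$ put
$\beta_k=\alpha_k+xz_k$ and $F(x)=\prod_k\beta_k$. By convexity $|\beta_k|\le1$. By
independence,
\[
\E[\cH e^{\iota uY}\overline{\cH e^{\iota vY'}}]=F'(0),\qquad
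\E[\cR e^{\iota uY}\overline{\cR e^{\iota vY'}}]=F(1)-F(0)-F'(0).
\]
Each $z_k$ is a covariance. In the notation of Lemma \ref{prod}, \eqref{taylor},
\eqref{cheb} and the Cauchy--Schwarz inequality give $D\le C(\jb u+\jb v)$,
$\nu\le2\jb u\jb v\sqrt q$ and
\[
|z-uvr|\le C\jb u^2\jb v^2\sum_k\E\big[|\theta_k\theta_k'|(|\theta_k|+|\theta'_k|)\big]
\le C\jb u^2\jb v^2\sqrt q .
\]
The identity $\Pi_k=\Pi+(1-\beta_k)\Pi_k$ yields $|F'(0)|\le|z|+D\nu$, which proves
\eqref{c1}. Lemma \ref{prod} yields $|F''(x)|\le C\jb u^4\jb v^4(r^2+q)$, which
proves \eqref{c2}. Fourier inversion then gives \eqref{c3}.

Finally take $\beta_k=\E e^{\iota ub_k\eps_k}$ and
$z_k=\E[e^{\iota ub_k\eps_k}(\theta'_k-\E\theta'_k)]$. Then $\E[e^{\iota uY}\Xi]$ is
the double sum in Lemma \ref{prod}. As above, $D\le C\jb u$, $\nu\le2\jb u\sqrt q$
and $|z-\iota ur|\le C\jb u^2\sqrt q$. Therefore
\[
\big|\E[e^{\iota uY}\Xi]+u^2r^2\E e^{\iota uY}\big|\le C\jb u^4(|r|\sqrt q+q),
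\]
and Fourier inversion gives \eqref{c4}.
\end{proof}

We next bound the centered empirical characteristic function
$\Delta_n(\lambda)=n^{-1}\sum_te^{\iota\lambda X_t}-\phi(\lambda)$. Assumption (A) is
not needed for this.

\begin{lemma}\label{ecf}
{\rm(i)} $\|\Delta_n(\lambda)\|_4^4\le C\jb\lambda^8\Lambda_n/n$.

{\rm(ii)} Under \eqref{C}, the quantity
\[
e_m(\lambda)=\sup_n n^{-1/2}\Big\|\sum_t\cR\big(e^{\iota\lambda X_t}
-e^{\iota\lambda X_t^{(m)}}\big)\Big\|_2
\]
is at most $C\jb\lambda^4$ uniformly in $m$, and tends to zero as $m\to\infty$.
Also $n\|\Delta_n(\lambda)\|_4^4\to0$ for each $\lambda$.

{\rm(iii)} If $p\in\{1,2\}$ and $\sum_i\|\tau_i\|_{2p}<\infty$, then
$\|\Delta_n(\lambda)\|_{2p}\le C\jb\lambda/\sqrt n$.
\end{lemma}

\begin{proof}
(i) From $|\Delta_n|^2\le|\Delta_n||\cH\Delta_n|+|\Delta_n||\cR\Delta_n|$ we get
$|\Delta_n|^2\le|\cH\Delta_n|^2+2|\Delta_n||\cR\Delta_n|$. Also
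$\cH\Delta_n=n^{-1}\sum_k(\zeta_k-\E\zeta_k)$, where $\zeta_k$ is a function of
$\eps_k$ with $|\zeta_k|\le\jb\lambda\sum_t|\tau_{t,k}|$. So by \eqref{four},
\begin{equation}\label{three}
\E|\Delta_n|^4\le C\Big(\|\cH\Delta_n\|_2^4+n^{-4}\sum_k\E|\zeta_k|^4
+\E\big[|\Delta_n|^2|\cR\Delta_n|^2\big]\Big).
\end{equation}
By \eqref{c1},
\begin{equation}\label{hvar}
\|\cH\Delta_n\|_2^2\le\frac{C\jb\lambda^4}n\sum_{k=0}^{n-1}(|r_k|+\sqrt{q_k})
\le C\jb\lambda^4\sqrt{\Lambda_n/n}.
\end{equation}
Next, $|\zeta_k|^2\le\jb\lambda^2nW_k$ and
$\sum_k\E W_k^2=\sum_{s,t}q_{|s-t|}\le2n\Lambda_n$. Finally $|\Delta_n|\le2$, and
$\|\cR\Delta_n\|_2^2\le C\jb\lambda^8\Lambda_n/n$ by \eqref{c2}. This proves (i).

(ii) Let $\mathbb T$ be the circle and $\mathbb H$ the Hilbert space of square
integrable functions of $\eps$. The series
$\Theta(\omega)=\sum_j(\tau_j-\E\tau_j)e^{\iota j\omega}$ converges in
$L^2(\mathbb T;\mathbb H)$. The Fourier coefficients of $\E|\Theta(\omega)|^2$ are
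$r_{|k|}$, so \eqref{C} gives $\Theta\in L^4(\mathbb T;\mathbb H)$. By the theorem
of M.~Riesz, the Fourier partial sum operators are uniformly bounded on
$L^4(\mathbb T)$. By the Marcinkiewicz--Zygmund theorem on Hilbert space valued
extensions, they are also uniformly bounded on $L^4(\mathbb T;\mathbb H)$; see
Grafakos (2014) for both. Hence the sums $\Theta_m$ over $j<m$ converge to
$\Theta$ in that space.

Apply \eqref{c2} to the four pairs $Y\in\{X_0,X_0^{(m)}\}$,
$Y'\in\{X_k,X_k^{(m)}\}$. In each case $q\le q_k$, and $r$ is the $k$th Fourier
coefficient of $\E[\overline{\Theta'}\Theta'']$ for some
$\Theta',\Theta''\in\{\Theta,\Theta_m\}$. These four sequences converge to $(r_k)$
in $\ell^2$. So the autocovariances of
$\cR(e^{\iota\lambda X_t}-e^{\iota\lambda X_t^{(m)}})$ are dominated by
$C\jb\lambda^8$ times a sequence which converges in $\ell^1$ as $m\to\infty$. Each
autocovariance tends to zero, because $X_t^{(m)}\to X_t$. The claims about $e_m$
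follow.

It remains to show that each term in \eqref{three} is $o(1/n)$. For the first,
the sum in \eqref{hvar} is $o(\sqrt n)$, since its terms are square summable. For
the second, separating the lags $t-k<m$ gives, for every $m$,
\[
\sum_k\E|\zeta_k|^4\le8\jb\lambda^4
\Big(m^4(n+m)+n^3\,\E\Big(\sum_{i\ge m}\tau_i^2\Big)^2\Big),
\]
and the last expectation tends to zero as $m\to\infty$. For the third, note that
the variables $\cR e^{\iota\lambda X_t^{(m)}}$ are bounded, centered and
$m$-dependent, so their sums divided by $\sqrt n$ are bounded in $L^4$. Since
$e_m\to0$, the sequence $n|\cR\Delta_n|^2$ is uniformly integrable. This suffices,
because $|\Delta_n|\le2$ and $\Delta_n\to0$ in probability by (i).

(iii) The martingale difference
$\E[e^{\iota\lambda X_t}|\F_{t-i}]-\E[e^{\iota\lambda X_t}|\F_{t-i-1}]$ has $L^{2p}$
norm at most $2\jb\lambda\|\tau_i\|_{2p}$. Apply Burkholder's inequality to the
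sum over $t$, and then sum over $i\ge0$.
\end{proof}

The next two lemmas describe the linear term on both sides of \eqref{C}.

\begin{lemma}\label{linear}
Assume {\rm(A)}. If $g$ is real, $\|g\|_*<\infty$ and $\E g'(X_0)=0$, then
$\Var\big(\sum_tg(X_t)\big)\le C\|g\|_*^2\,n\Lambda_n$. Under \eqref{C},
$n^{-1}\Var(S_n)\to\sigma^2\in(0,\infty)$ and $S_n/\sqrt n\law N(0,\sigma^2)$.
\end{lemma}

\begin{proof}
We have $\cH g(X_t)=\sum_i\ell_i(\eps_{t-i})$, where
$\ell_i(x)=\E g(X_0-a_i\eps_{-i}+a_ix)-\E g(X_0)$. The function $G(x)=\E g(X_0+x)$
has $G'(0)=0$, so $|G(x)-G(0)|\le C\|g\|_*\tau^2(x)$. By \eqref{c5} and
$\E\ell_i(\eps)=0$,
\begin{equation}\label{ell}
|\ell_i(x)|\le C\|g\|_*\big(\tau^2(a_ix)+w_i\big),\qquad x\in\R .
\end{equation}
Together with \eqref{cheb} and \eqref{c3}, this gives
\[
|\Cov(g(X_0),g(X_k))|\le C\|g\|_*^2(q_k+r_k^2),
\]
and the variance bound follows.

Now assume \eqref{C} and take $g=f$, noting that $\E f'(X_0)=\int ff'=0$. The
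covariances are absolutely summable, so $\sigma^2$ exists and is finite. The
sequence $\xi_t^{(m)}=\sum_{i<m}\ell_i(\eps_{t-i})+\cR f(X_t^{(m)})$ is stationary,
bounded, centered and $m$-dependent, so it obeys the central limit theorem. Also
\[
\sup_nn^{-1/2}\Big\|S_n-\sum_t\xi_t^{(m)}\Big\|_2
\le\Big\|\sum_{i\ge m}|\ell_i(\eps)|\Big\|_2+\int|\phi(\lambda)|e_m(\lambda)\,d\lambda,
\]
which tends to zero by \eqref{ell}, \eqref{C} and Lemma \ref{ecf}(ii). Hence
$S_n/\sqrt n\law N(0,\sigma^2)$.

To prove $\sigma^2>0$, let $\Psi=\sum_i\ell_i$. Since $\sum a_i^2<\infty$, this
series converges everywhere by \eqref{ell}, and $|\ell_i''|\le Ca_i^2$. So
$\Psi\in C^2(\R)$ and
\[
\E\Psi''(\eps)=\sum_ia_i^2\,\E f''(X_0)=-\sum_ia_i^2\int(f')^2<0 .
\]
Moreover $\sigma^2\ge\lim n^{-1}\|\cH S_n\|_2^2=\E\Psi^2(\eps)$. If $\sigma^2=0$, then
$\Psi$ vanishes on the support of $\eps$. Since $\phi_\eps$ vanishes at infinity,
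$\eps$ has no atoms, and its support has no isolated points. So $\Psi'$, and then
$\Psi''$, vanish on the support too. This is a contradiction.
\end{proof}

\begin{lemma}\label{converse}
Assume {\rm(A)}, and suppose that \eqref{C} fails. Then there is $c>0$ such that
\[
\liminf_{n\to\infty}\P(S_n>x\sqrt n)\ge c\qquad\text{for every }x>0 .
\]
\end{lemma}

\begin{proof}
Let $G(x)=\E f(X_0+x)=\frac1{2\pi}\int|\phi(\lambda)|^2e^{\iota\lambda x}d\lambda$.
This function is even and vanishes at infinity. Also $G''(0)<0$, and $G(x)<G(0)$
for $x\ne0$. Hence
\begin{equation}\label{peak}
G(0)-G(x)\asymp\tau^2(x),\qquad x\in\R .
\end{equation}

\noindent\textbf{Step 1.} We condition on the absence of influential innovations.
Let $\kappa\in(0,1/2]$; it will be fixed in Step 2. Since $\sum_k\E W_k=nw$, there
is a smallest $L\in\{2^j\sqrt n:j=0,1,\dots\}$ such that $p_k=\P(W_k>L)$ satisfies
$\sum_kp_k\le\kappa$. Let $\P'$ be $\P$ conditioned on
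$\{W_k\le L\text{ for all }k\}$. Then $\P'\le2\P$, and the total variation distance
between them is at most $\kappa$. As $W_k$ depends only on $\eps_k$, the
innovations are independent under $\P'$, and Lemma \ref{cov} applies with uniform
constants. Define
\[
q'_{st}=\sum_k\E'[\tau_{s,k}^2\tau_{t,k}^2],\quad
r'_{st}=\sum_k\Cov'(\tau_{s,k},\tau_{t,k}),\quad
j_{t,k}=\E[\tau_{t,k}^2;W_k>L],
\]
and nonnegative numbers $\sA,\sB,J$ by
\[
\sA^2=\sum_{s,t}q'_{st}=\sum_k\E'W_k^2,\qquad \sB^2=\sum_{s,t}r_{st}'^2,\qquad
J=\sum_{t,k}j_{t,k}\le nw .
\]
If $L>\sqrt n$, minimality gives $\kappa<\sum_k\P(W_k>L/2)\le J/L+4\sA^2/L^2$. So
in all cases
\begin{equation}\label{L}
L\le C_\kappa(\sqrt n+J+\sA).
\end{equation}
Since $p_k\le w/\sqrt n$, we have, uniformly in $s,t$,
\[
|q'_{st}-q_{|s-t|}|+|r'_{st}-r_{|s-t|}|\le C\sum_i\min\{n^{-1/2},w_i\}\to0 .
\]
Thus $\liminf(\sA^2+\sB^2)/n\ge\Lambda_m$ for every $m$. As \eqref{C} fails,
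\begin{equation}\label{large}
(\sA+\sB)/\sqrt n\to\infty .
\end{equation}

\noindent\textbf{Step 2.} We estimate $\E'S_n$. Until $\kappa$ is fixed, constants do
not depend on it. Fix $t,\lambda$, and let $\alpha_k,\alpha'_k$ be the expectations
of $e^{\iota\lambda a_{t-k}\eps_k}$ under $\P,\P'$. Then
\begin{equation}\label{dk}
d_k:=\alpha_k-\alpha'_k=\E[e^{\iota\lambda a_{t-k}\eps_k}-1;W_k>L]+p_k(1-\alpha'_k).
\end{equation}
So $|d_k|\le C\jb\lambda y_{t,k}$, where
$y_{t,k}=\sqrt{p_kj_{t,k}}+p_k\sqrt{w_{t-k}}$. Put $y_t=\sum_ky_{t,k}$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{y}
\sum_ty_t^2\le2\kappa J+2w,\quad
\sum_{t,k}y_{t,k}\sqrt{w_{t-k}}\le\sqrt{wJ}+w\le C\sqrt n,\quad
\sum_{t,k}p_k\sqrt{w_{t-k}}\le\sqrt{nw}.
\end{equation}
For $x\in[0,1]$ the factors of $\prod_k(\alpha_k-xd_k)$ have modulus at most one.
Taylor's formula in $x$ gives $|\E'e^{\iota\lambda X_t}-\phi(\lambda)|\le C\jb\lambda y_t$.
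Since $|\prod_{j\ne k}\alpha_j-\phi(\lambda)|\le\jb\lambda\sqrt{w_{t-k}}$, it also gives
\[
\E'e^{\iota\lambda X_t}-\phi(\lambda)=-\phi(\lambda)\sum_kd_k
+O\Big(\jb\lambda^2\Big(y_t^2+\sum_ky_{t,k}\sqrt{w_{t-k}}\Big)\Big).
\]
Integrate against $\overline{\phi(\lambda)}/(2\pi)$, sum over $t$, and use
\eqref{dk} and \eqref{y}. The result is
\[
\E'S_n=\sum_{t,k}\E[G(0)-G(a_{t-k}\eps_k);W_k>L]+O(\kappa J+\sqrt n).
\]
The sum on the right is $\asymp J$ by \eqref{peak}.

Next let $G_t(x)=\E'f(X_t+x)$. The first of the two Taylor estimates shows that
$|G_t'(0)|\le Cy_t$. By the total variation bound, $G_t-G$ and its first two
derivatives are uniformly $O(\kappa)$. Hence
\[
\Phi_t(x):=G_t(0)-G_t(x)+G'_t(0)\tau(x)=G(0)-G(x)+O(\kappa\tau^2(x)).
\]
We can therefore fix $\kappa$, independently of $n$, so small that
\begin{equation}\label{mean}
cJ-C\sqrt n\le\E'S_n\le C(J+\sqrt n),\qquad
\Phi_t(x)\asymp\tau^2(x),\qquad G_t''(0)\le-c .
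\end{equation}
In the rest of this proof, all norms and projections refer to $\P'$.

\medskip\noindent\textbf{Step 3.} We construct a test variable of first order. Let
$\widetilde W_k=\sum_t\Phi_t(a_{t-k}\eps_k)\asymp W_k$ and
$Y_1=\sum_k(\widetilde W_k-\E'\widetilde W_k)$. Since $\sum_k(\E'W_k)^2\le4nw^2$ and
$W_k\le L$, \eqref{four} gives
\begin{equation}\label{Y1}
c\sA^2-Cn\le\|Y_1\|_2^2\le C\sA^2,\qquad\|Y_1\|_4\le C(\sA+L).
\end{equation}
By \eqref{c5} and $\sum_t|\tau_{t,k}|\sqrt{w_{t-k}}\le\sqrt{wW_k}$, the variable
$\cH S_n+Y_1$ is the centered sum over $k$ of independent variables of the form
$\sum_tG_t'(0)\tau_{t,k}+O(\sqrt{W_k})$. By \eqref{y},
\[
\|\cH S_n+Y_1\|_2^2\le2\sum_{s,t}G'_s(0)G'_t(0)r'_{st}+Cn\le C\big((J+1)\sB+n\big).
\]
Since $-2\E'[S_nY_1]\ge\|Y_1\|_2^2-\|\cH S_n+Y_1\|_2^2$, we obtain
\begin{equation}\label{test1}
\sA^2\le C\big(|\E'[S_nY_1]|+(J+1)\sB+n\big).
\end{equation}
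Also $\|\cR S_n\|_2\le C(\sA+\sB)$ by \eqref{c3}. With \eqref{mean}, these bounds give
\begin{equation}\label{upper}
\|S_n\|_2\le C(J+\sA+\sB+\sqrt n).
\end{equation}

\noindent\textbf{Step 4.} We construct a test variable of second order. Let
$v_k=(\tau_{t,k}-\E'\tau_{t,k})_{t=1}^n\in\R^n$ and $Y_2=\sum_{k\ne l}v_k\cdot v_l$.
Apply \eqref{c4} with $g=f$, $Y=X_t$ and $Y'=X_s$, and sum over $s,t$. By
\eqref{mean}, $-\E'[S_nY_2]\ge c\sB^2-C\sA\sB-C\sA^2$. Thus
\begin{equation}\label{test2}
\sB^2\le C\big(|\E'[S_nY_2]|+\sA^2\big).
\end{equation}
We claim that
\begin{equation}\label{Y2}
\|Y_2\|_4\le C(\sB+L).
\end{equation}
We use the standard decoupling argument. Let $(v_k^*)$ be an independent copy of
$(v_k)$, and put $V=\sum v_k$, $V^*=\sum v_k^*$. The variable $Y_2$ is the average
of $4\sum_{k\in I,\,l\notin I}v_k\cdot v_l$ over a uniformly random index set $I$.
So Jensen's inequality gives $\|Y_2\|_4\le4\|V\cdot V^*\|_4$. The covariance matrix
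$\Gamma=(r'_{st})$ of $V$ satisfies $\operatorname{tr}\Gamma^2=\sB^2$. Apply
\eqref{four} first in $(v_k)$ and then in $(v_k^*)$, and use $|v_k|^2\le4L$:
\[
\E'(V\cdot V^*)^4\le9\sB^4+6\sum_k\E'(v_k\cdot\Gamma v_k)^2+\sum_{k,l}\E'(v_k\cdot v_l^*)^4
\le9\sB^4+24L\sB^3+16L^2\sB^2 .
\]
This proves \eqref{Y2}.

\medskip\noindent\textbf{Step 5.} We compare the moments of $S_n$. Let
$N=\sqrt n+\|S_n\|_{4/3}$. By \eqref{mean} and \eqref{L}, $J\le CN$ and
$L\le C(N+\sA)$. Apply H\"older's inequality in \eqref{test1} and \eqref{test2},
using \eqref{Y1} and \eqref{Y2}. This gives
\[
\sA^2+\sB^2\le CN(N+\sA+\sB),\qquad\text{hence}\qquad\sA+\sB\le CN .
\]
So $\|S_n\|_2\le CN$ by \eqref{upper}, and $N/\sqrt n\to\infty$ by \eqref{large}. For
large $n$ we have $N^2/4\le\|S_n\|_{4/3}^2\le\|S_n\|_1\|S_n\|_2$, so
$\|S_n\|_1\ge cN$. As $\E'S_n\ge-C\sqrt n$, it follows that $\E'S_n^+\ge cN$ for
large $n$. The Paley--Zygmund inequality gives $\P'(S_n\ge cN)\ge c$. Since
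$\P\ge\P'/2$, the lemma follows.
\end{proof}

We now turn to the estimator.

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Step 1.} We decompose $T_n$. After relabeling the innovations, assume
$a_0\ne0$. By (A) we can fix $m$ with
\[
\int\jb\lambda^6\prod_{1\le i<m}|\phi_\eps(a_i\lambda)|\,d\lambda<\infty .
\]
Let $\psi$ and $\rho$ be the characteristic function and the bounded density of
$X_t^{(m)}$. The variable $Z_t=X_t-X_t^{(m)}$ is $\F_{t-m}$-measurable, and
$\rho(\cdot-Z_t)$ is the conditional density of $X_t$ given $\F_{t-m}$. Identifying
densities with measures, write
\[
\delta_{X_t}=f+\eta_t+\mu_t,\qquad\eta_t=\rho(\cdot-Z_t)-f,\qquad
\mu_t=\delta_{X_t}-\rho(\cdot-Z_t).
\]
Let $K_h=h^{-1}K(\cdot/h)$, $f_h=K_h*f$ and
$[\mu,\nu]=\iint K_h(x-y)\mu(dx)\nu(dy)$. The differences
$[\delta_{X_s},\delta_{X_t}]-[\mu_s,\mu_t]$ are bounded uniformly in $h$, because each
term in their expansion involves a bounded density. So their average over $s\ne t$
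is within $C/n$ of their average over all $s,t$. It follows that
\begin{equation}\label{decomp}
T_n=[f,f]+\frac2n\sum_t\big(f_h(X_t)-\E f_h(X_t)\big)+D_n+U_n+O(1/n),
\end{equation}
with a nonrandom constant in the error term, where
\[
U_n=\frac2{n(n-1)}\sum_{s<t}[\mu_s,\mu_t],\qquad
D_n=\frac1{2\pi}\int\widehat K(h\lambda)
\Big(|\psi\Delta_n^Z|^2+2\operatorname{Re}\big(\psi\Delta_n^Z\overline{M_n}\big)\Big)d\lambda .
\]
Here $\Delta_n^Z$ is $\Delta_n$ for the linear process $(Z_t)$, and
$M_n=n^{-1}\sum_t\widehat\mu_t$.

Since $|\widehat K(u)-1|\le Cu^2$,
\begin{equation}\label{bias}
|[f,f]-Q|\le Ch^2,\qquad\|f_h-f\|_*\le Ch^2 .
\end{equation}
Also $\E f_h'(X_0)=\frac1{2\pi}\int\iota\lambda\widehat K(h\lambda)|\phi(\lambda)|^2d\lambda=0$.
By Lemma \ref{linear}, the second term in \eqref{decomp} differs from $2S_n/n$ by at
most $Ch^2\sqrt{\Lambda_n/n}$ in $L^2$.

\medskip\noindent\textbf{Step 2.} We bound $D_n$. Along each residue class modulo
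$m$, the $\widehat\mu_t(\lambda)$ are martingale differences bounded by $2$.
Burkholder's inequality gives
\begin{equation}\label{M}
\sup_\lambda\|M_n(\lambda)\|_4\le C/\sqrt n .
\end{equation}
Consequently, for $p\in\{1,2\}$,
\begin{equation}\label{D}
\|D_n\|_p\le C\int|\psi(\lambda)|\big(\|\Delta_n^Z(\lambda)\|_{2p}^2+n^{-1}\big)d\lambda .
\end{equation}
For the process $(Z_t)$ we have $q_k^Z\le q_k$ and, by \eqref{cheb},
$|r_k^Z-r_k|\le\sum_{i<m}\sqrt{w_iw_{i+k}}\le\sqrt{mq_k}$. So
$\Lambda_n^Z\le C\Lambda_n$. Lemma \ref{ecf} and dominated convergence give
\begin{equation}\label{D2}
\|D_n\|_2\le C\sqrt{\Lambda_n/n},\qquad\text{and}\qquad
\|D_n\|_2=o(n^{-1/2})\ \text{ under \eqref{C}}.
\end{equation}

In the next three steps we prove, without using \eqref{C}, that
\begin{equation}\label{U}
|\E U_n|\le C/n,\qquad n^2h\,\E U_n^2\to2Q\int K^2 .
\end{equation}

\noindent\textbf{Step 3.} We treat the pairs with $t-s=j$, where $0<j<m$. The linear
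process $X_t-X_{t-j}$ has coefficients $a_i-a_{i-j}$. Infinitely many of them are
nonzero; otherwise $(a_i)$ would be eventually periodic and, as $a_i\to0$,
eventually zero. By (A), for some $m'$ the conditional density of $X_t-X_{t-j}$
given $\F_{t-m'}$ is bounded by a constant. Hence
$V_t=|[\mu_{t-j},\mu_t]|\le|K_h(X_t-X_{t-j})|+C$ satisfies
$\E[V_t|\F_{t-m'}]\le C$ and $\E V_t^2\le C/h$. It follows that
\[
\E\sum_tV_t\le Cn,\qquad\E\Big(\sum_tV_t\Big)^2\le C(n/h+n^2)=o(n^2/h).
\]

\noindent\textbf{Step 4.} We reduce the remaining pairs to a sum of squares. Put
$k_s=K_h*\mu_s$ and $F_t=\sum_{1\le s\le t-m}k_s$. These pairs contribute
$\sum_t\int F_t\,d\mu_t$, where
\[
\int F_t\,d\mu_t=F_t(X_t)-\E[F_t(X_t)|\F_{t-m}].
\]
The mean is zero, which proves the first part of \eqref{U}. For any
$\F_{t-m}$-measurable random functions $H_t$, orthogonality at lags at least $m$ and
the boundedness of $\rho$ give
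\begin{equation}\label{orth}
\E\Big|\sum_t\int H_t\,d\mu_t\Big|^2\le C\sum_t\E\int|H_t(x)|^2dx .
\end{equation}
By Plancherel's theorem and \eqref{M}, $\E\int F_t^2\le Cn/h$, and so
$\E F_t^2(X_t)\le Cn/h$.

Next, $\E[F_t(X_t)|\F_{t-1}]$ is the function
$x\mapsto\int F_t(x+a_0y)\P(\eps\in dy)$ evaluated at $X_t-a_0\eps_t$. By the choice of
$m$, this variable has a bounded conditional density given $\F_{t-m}$. The same
argument therefore gives
\[
\big\|\E[F_t(X_t)|\F_{t-1}]\big\|_2^2
\le Cn\int|\widehat K(h\lambda)\phi_\eps(a_0\lambda)|^2d\lambda=o(n/h),
\]
because $\widehat K\in L^2$ and $\phi_\eps$ vanishes at infinity. Thus the covariances
of the variables $\int F_t\,d\mu_t$ at lags $1,\dots,m-1$ are uniformly $o(n/h)$, and
\begin{equation}\label{squares}
\E\Big(\sum_t\int F_t\,d\mu_t\Big)^2=\sum_t\E F_t^2(X_t)+o(n^2/h).
\end{equation}

\noindent\textbf{Step 5.} We evaluate \eqref{squares}. Expand
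$I_t(u)=\int F_t^2(x)e^{\iota ux}dx$ as a sum over $s,s'\le t-m$. Note that
$k_s-K_h(\cdot-X_s)$ is bounded in $L^1(\R)$ and in $L^\infty(\R)$, uniformly in $h$.
There are three kinds of terms.
\begin{itemize}
\item Each term with $s=s'$ equals
$h^{-1}e^{\iota uX_s}\int K^2(y)e^{\iota uhy}dy+O(1)$.
\item Each term with $0<|s-s'|<m$ has $L^1$ norm at most
$\E(|K_h|*|K_h|)(X_s-X_{s'})+C$. This is bounded, by the density bound in Step 3.
\item The terms with $|s-s'|\ge m$ add up to
$2\sum_{s\le t-m}\int K_h*(F_se^{\iota u\cdot})\,d\mu_s$. By \eqref{orth} and Young's
inequality, this has $L^2$ norm at most $Cn/\sqrt h$.
\end{itemize}
By the mean ergodic theorem, for each $u$,
\[
\max_{t\le n}\E\Big|\frac hnI_t(u)-\frac tn\phi(u)\int K^2\Big|\to0 .
\]
Also $\E|I_t(u)|\le\E I_t(0)\le Cn/h$. Fourier inversion of $\rho$ and dominated
convergence now give, uniformly in $t\le n$,
\[
\E F_t^2(X_t)=\frac1{2\pi}\int\overline{\psi(u)}\,\E[e^{-\iota uZ_t}I_t(u)]\,du
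=\frac th\,Q\int K^2+o(n/h).
\]
So \eqref{squares} equals $\frac{n^2}{2h}(Q\int K^2+o(1))$. With Step 3 this proves
\eqref{U}.

\medskip\noindent\textbf{Step 6.} We collect the estimates. The bound \eqref{mse}
follows from \eqref{decomp}, \eqref{bias}, \eqref{D2}, \eqref{U} and Lemma
\ref{linear}. Under \eqref{C}, Step 1 and \eqref{U} give, for $p\in\{1,2\}$,
\begin{equation}\label{final}
|\E T_n-Q|\le\|D_n\|_1+C\Big(\frac1n+h^2\Big),\qquad
\|R_n-U_n\|_p\le2\|D_n\|_p+C\Big(\frac1n+\frac{h^2}{\sqrt n}\Big).
\end{equation}
By \eqref{D2}, this yields the bias bound and $\|R_n-U_n\|_2=o(n^{-1/2})$. Then
\eqref{exact} follows from \eqref{U}. If $nh\to\infty$, then $\sqrt nR_n\to0$ in
$L^2$, and Lemma \ref{linear} gives the central limit theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Theorem \ref{thm2} and Lemma \ref{linear} show that (i) implies (ii). Clearly (ii)
implies (iii) and (iv). Suppose that (i) fails. Then (iv) fails by Lemma
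\ref{converse} and Chebyshev's inequality. Since
$\widehat K(h\lambda)\ge1-Ch^2\lambda^2$ and $|\Delta_n^Z|\le2$,
\[
D_n\ge-Ch^2-C\int|\psi(\lambda)M_n(\lambda)|\,d\lambda .
\]
Insert this in \eqref{decomp}, and use \eqref{bias}, \eqref{M}, \eqref{U} and the
conditions on $h$. We obtain
\[
\sqrt n\,(T_n-Q)\ge2S_n/\sqrt n-O_P(1).
\]
By Lemma \ref{converse}, (iii) fails as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{assump}(ii), $\sum_i\|\tau_i\|_{2p}<\infty$ and \eqref{C} holds. Lemma
\ref{ecf}(iii), applied to $(Z_t)$, and \eqref{D} give $\|D_n\|_p\le C/n$. Now use
\eqref{final} and \eqref{U}.
\end{proof}

We close with the facts about the assumptions that were used above.

\begin{lemma}\label{assump}
{\rm(i)} Every process \eqref{lp} satisfies $\sum w_i<\infty$ and $\sum a_i^2<\infty$.

{\rm(ii)} Condition \eqref{short} implies $\sum_i\|\tau_i\|_{2p}<\infty$, which
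implies \eqref{C}.

{\rm(iii)} Condition \eqref{old}, with $p=1$ or $p=2$, implies
$|\phi_\eps(\lambda)|\le C\jb\lambda^{-\delta}$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Let $\tilde\eps=\eps_1-\eps_2$, and let $x_0$ be a median of $\eps$. Weak
symmetrization gives $\P(|\eps-x_0|\ge x)\le2\P(|\tilde\eps|\ge x)$. Nondegeneracy
gives $|\tau(a)|\le C\|\tau(a\tilde\eps)\|_2$ for all real $a$. Hence
\begin{equation}\label{sym}
\|\tau(a\eps)\|_{2p}\le2\|\tau(a\tilde\eps)\|_{2p}+|\tau(ax_0)|
\le C\|\tau(a\tilde\eps)\|_{2p}.
\end{equation}

(i) The three series theorem, applied to the symmetrization of \eqref{lp}, gives
$\sum_i\E\tau^2(a_i\tilde\eps)<\infty$. Both claims follow from the bounds above.

(ii) By \eqref{short}, $\sum_i\|\sin(\lambda a_i\tilde\eps/2)\|_{2p}$ is finite near
$0$. It is therefore bounded on some bounded set $I$ of positive measure. We have
$\int_I|\sin(\lambda x/2)|\,d\lambda\ge c|\tau(x)|$. This is clear for small $|x|$, and
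otherwise it follows from continuity and the Riemann--Lebesgue lemma. Minkowski's
integral inequality gives $\sum_i\|\tau(a_i\tilde\eps)\|_{2p}<\infty$, and \eqref{sym}
proves the first claim. In particular $\sum_i\sqrt{w_i}<\infty$. Both $q_k$ and
$|r_k|$ are at most $\sum_i\sqrt{w_iw_{i+k}}$, which is then summable in $k$.

(iii) The function $\chi=|\phi_\eps|^2$ is a characteristic function, and
$1-\chi(u)\le C|u|^{2\gamma}$ by \eqref{old}. So
$|\chi(u)-\chi(v)|^2\le2(1-\chi(u-v))\le C|u-v|^{2\gamma}$. For $\lambda>0$ it follows
that $\chi\ge\chi(\lambda)/2$ on $[\lambda,\lambda+c\chi(\lambda)^{1/\gamma}]$. Therefore
$\lambda^{2\gamma}\chi(\lambda)^{1+1/\gamma}\le C\int|u|^{2\gamma}\chi(u)\,du<\infty$.
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Bickel, P. J. and Ritov, Y. (1988). Estimating integrated squared density
derivatives: sharp best order of convergence estimates. \emph{Sankhy\=a A} 50.

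Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals
of Gaussian fields. \emph{J. Multivariate Anal.} 13.

Gin\'e, E. and Nickl, R. (2008). A simple adaptive estimator of the integrated
square of a density. \emph{Bernoulli} 14.

Grafakos, L. (2014). \emph{Classical Fourier Analysis}, 3rd ed. Springer.

Hall, P. and Marron, J. S. (1987). Estimation of integrated squared density
derivatives. \emph{Statist. Probab. Lett.} 6.

Ho, H.-C. and Hsing, T. (1997). Limit theorems for functionals of moving averages.
\emph{Ann. Probab.} 25.

K\"allberg, D., Leonenko, N. and Seleznjev, O. (2014). Statistical estimation of
quadratic R\'enyi entropy for a stationary $m$-dependent sequence.
\emph{J. Nonparametr. Stat.} 26.

Liu, H., Xiong, Y. and Xu, F. (2023). Limit theorems for functionals of long memory
linear processes with infinite variance. arXiv:2304.02528.

Liu, H. and Xu, F. (2022). Kernel entropy estimation for long memory linear
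processes with infinite variance. Preprint.

Sang, H., Sang, Y. and Xu, F. (2018). Kernel entropy estimation for linear
processes. \emph{J. Time Series Anal.} 39. arXiv:1712.00196.

Surgailis, D. (2004). Stable limits of sums of bounded functions of long-memory
moving averages with finite variance. \emph{Bernoulli} 10.

Wu, W. B. and Mielniczuk, J. (2002). Kernel density estimation for linear
processes. \emph{Ann. Statist.} 30.

Xiong, Y. and Xu, F. (2024). Kernel entropy estimation for linear processes II.
arXiv:2403.19395.

Xiong, Y., Xu, F. and Yu, J. (2025). Limit theorems for functionals of linear
processes in critical regions. arXiv:2502.20956.

\endgroup
\end{document}
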